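\documentclass[aps,prl,reprint,amsmath,amssymb,twocolumn]{revtex4-1}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\claim}[2]{\medskip\noindent\textbf{#1.} \textit{#2}\medskip}

\begin{document}

\title{Broadcast Control of Disordered Qubit Arrays with Single Flux Quantum Bitstreams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the pattern memory needed for Single Flux Quantum (SFQ) control of single-qubit gates does not have to grow with the size of the array. At fixed clock rate and tip angle, one unipolar bitstream of length polylogarithmic in $1/\epsilon$ implements a gate with error $\epsilon$ on every multilevel transmon in a continuous range of frequencies, anharmonicities and couplings. The range does not shrink as $\epsilon\to0$. For the hardware parameters of existing proposals, a library with a fixed number of streams therefore serves the array at every fidelity. For sufficiently weak pulses on a sufficiently fast clock, one stream per gate suffices and no qubit-specific bits remain. We prove a lower bound that matches the total memory up to the power of the logarithm, and we show that one line can apply independent gates to $q$ qubits with a nearly optimal number of bits.
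\end{abstract}

\maketitle

\section{I. Introduction}

Single Flux Quantum (SFQ) logic offers a way to move the control of superconducting qubits into the cryostat. In the interface proposed by McDermott \textit{et al.}~\cite{source}, each qubit is driven by a clocked train of identical flux pulses, and a gate is specified by the bits that switch these pulses on and off. Resonant trains of $n$ pulses have an infidelity that falls as $n^{-2}$, and optimized streams of about 200 bits do considerably better. The price is pattern memory. Transmons differ from one another, and the proposal reserves $10^3$ bits for each. For $10^8$ qubits, these $10^{11}$ bits account for the 10~W power budget at the 3~K stage. The authors suggested that streams might be partly shared, and they asked how many classical bits are required to control a qubit to a given fidelity.

The obstacle to sharing is that demands on calibration tighten as the error $\epsilon$ falls. A stream tuned to one qubit is guaranteed to work only over a frequency window of order $\epsilon$ divided by its duration. A library assembled from such streams grows as a power of $1/\epsilon$. Composite microwave pulses widen the window by means of exact phase shifts, sign reversals and adjustable amplitudes. An SFQ driver has none of these. It has one pulse of one polarity, and its only phase shift is a delay, whose effect depends on the unknown qubit frequency.

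Here we prove that these restrictions impose no floor on the coherent error of a shared stream. The results are as follows:

\begin{itemize}
\item First, broadcast control has a threshold. If streams can implement all gates to a fixed accuracy across a range of devices, then they can do so to any accuracy $\epsilon$ across the same range, with length polylogarithmic in $1/\epsilon$.

\item Second, under two explicit inequalities that the hardware of Ref.~\cite{source} satisfies, any compact family of transmons is served by a finite library. The number of streams per gate depends neither on $\epsilon$ nor on the number of qubits. Each qubit needs only a fixed address.

\item Third, if the bands of the different transitions do not overlap, a sufficiently fast clock reduces the library to one stream per gate. The memory for a bit flip on the \textit{entire array} then lies between $\theta^{-1}\ln(1/\epsilon)$ and $\theta^{-1}\ln^b(1/\epsilon)$, up to constants. Here $\theta$ is the tip angle, the maximum drive rate is held fixed, and $b$ depends only on the number of levels.

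\item Finally, the gate may be made to depend on the qubit frequency. One line can then apply independent gates to $q$ qubits, without a demultiplexer, using $O(q\ln^{b+1}(q/\epsilon))$ bits. This is optimal up to logarithms.
\end{itemize}

These are scaling results for coherent errors in single-qubit gates, and we do not evaluate the constants. Section II reviews earlier work. Section III defines the model and states the main theorems. Section IV shows how unipolar pulses can be undone across a range of devices, and Section V builds short streams from this ability. Section VI completes the proofs. Section VII treats memory and wiring, and Section VIII lists what remains open.

\section{II. Historical Overview}

Resonant SFQ control was analyzed in Ref.~\cite{MV}, and numerical optimization of the streams followed~\cite{LW}. Later work compressed the schedules. Repeated short subsequences give simulated fidelities above 99.99\% at more than 20 distinct frequencies on a common clock~\cite{Li}, and a digital form of derivative pulse shaping reaches that level with about 22 stored bits~\cite{Shillito}. Recent periodic sequences reach simulated coherent errors near $10^{-7}$ after calibration of the repetition period~\cite{Rogers}. The DigiQ architecture broadcasts streams to groups of qubits and compensates their differences by calibration in software~\cite{DigiQ}. SFQ demultiplexing has been demonstrated at millikelvin temperature~\cite{Jordan}. In all of these schemes, high fidelity rests on data specific to the individual qubit. To our knowledge, no earlier result shows that such data can stay bounded as the error tends to zero.

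With analog controls, unknown static errors can be suppressed to arbitrary order~\cite{BHC,KLV}, and continuous ensembles can be steered by Lie-algebraic methods~\cite{LK,Robin} and by chirped pulses~\cite{Leghtas,Liang}. Rounding an analog waveform to SFQ pulses, however, introduces an error set by the tip angle. The main task below is to remove this error without reducing the tip angle.

Our tools come from gate compilation. The Solovay--Kitaev recursion gives words of polylogarithmic length in known gates and their inverses~\cite{DN}. Inverses can be manufactured by twirling~\cite{SCHL,BO}, even with approximate twirling gates~\cite{BGT}. Rossi has studied the recursion for gates that depend on a signal parameter, assuming exact inverses and exact parameter-independent gates~\cite{Rossi}. In our setting, both available operations depend on unknown parameters and neither inverse is available. We use the self-correction idea of Ref.~\cite{BGT}. The new steps are its extension to a continuum of devices and the control of the increasingly complicated parameter dependence of the residual error.

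\section{III. SFQ-based Control of a Disordered Array}

We keep any fixed number $d\ge2$ of transmon levels and set $\hbar=1$. The free Hamiltonian and the drive operator are
\begin{align}
H=\sum_{j=0}^{d-1}E_j\ket j\bra j,\qquad V=\frac12\sum_{j=1}^{d-1}g_j\sigma_j^y ,
\end{align}
where $\operatorname{tr}H=0$ and the Pauli matrices $\sigma_j^{x,y,z}$ act on levels $j-1$ and $j$. A pulse applies $K=e^{-i\theta V}$, and one clock period $T_c$ applies $F=e^{-iHT_c}$. A stream of $L$ bits $B_i\in\{0,1\}$ gives
\begin{align}
U(\lambda)=FK^{B_L}\cdots FK^{B_1}.
\end{align}
We make no rotating wave approximation. The vector $\lambda$ lists the $p=2(d-1)$ unknown parameters $\omega_j=E_j-E_{j-1}>0$ and $g_j>0$. Nominally $g_j=\sqrt j$. A \textit{box} $\Omega$ is a product of closed intervals of positive length for these parameters, such that the intervals $I_j$ for the frequencies $\omega_j$ are disjoint.

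A \textit{target of degree $k$} is a function $e^{X(\lambda)}$, where $X$ is an $\su(d)$-valued polynomial of degree at most $k$ in each parameter and $\|X\|\le2\pi$ on $\Omega$. Targets of degree zero are the constant gates, which make up all of $SU(d)$. We say that $\Omega$ is \textit{served} if there is a constant $C_0$ such that, for every target of every degree $k$ and every $\epsilon<1/e$, some stream satisfies
\begin{align}
\sup_{\lambda\in\Omega}\|U(\lambda)-e^{X(\lambda)}\|&\le\epsilon,\nonumber\\
L&\le C_0\,[k+\ln(1/\epsilon)]^b .
\label{served}
\end{align}
The exponent $b$ depends only on $d$ and is fixed in Section V. The norm is the operator norm on all $d$ levels in the laboratory frame. It includes leakage and phase errors, and the infidelity is $O(\epsilon^2)$.

The first two theorems assume
\begin{align}
T_c\sum_j\omega_j<\pi,\qquad \theta\|V\|<\tfrac12 .
\label{hardware}
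\end{align}

\claim{Theorem 1 (threshold)}{There is $\eta_d>0$, depending only on $d$, with the following property. Suppose that Eq.~(\ref{hardware}) holds on a box $\Omega$ and that every constant gate is reproduced within $\eta_d$, uniformly on $\Omega$, by some stream. Then $\Omega$ is served.}

\claim{Theorem 2 (finite library)}{Fix $\theta,T_c>0$. Any compact set of parameters on which the $\omega_j$ are distinct and Eq.~(\ref{hardware}) holds is covered by finitely many served boxes.}

\claim{Theorem 3 (single stream)}{For every box $\Omega$ and every $u_0>0$ there are $\theta_0,C_1>0$ such that $\Omega$ is served, with $C_0=C_1/T_c$, whenever $\theta\le\theta_0$ and $\theta/T_c\ge u_0$.}

Neither the cover in Theorem 2 nor $\theta_0$ in Theorem 3 depends on $\epsilon$. As an example, take the parameters of Ref.~\cite{source}: a 5~GHz qubit with 4\% anharmonicity, a 40~GHz clock, and $\theta=\pi/50$ or $\pi/100$. Keep four levels, and allow $\pm80$~MHz of disorder in each transition and $\pm10\%$ in each coupling. Then $T_c\sum_j\omega_j<0.74\pi$ and $\theta\|V\|<0.13$, so Theorem 2 applies.

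\section{IV. Inverses from Unipolar Pulses}

Rescale $\Omega$ to $[-1,1]^p$, and let $\Omega_r$ be the product of $p$ filled ellipses $\{\cos t:|\operatorname{Im}t|\le r\}$. For a matrix function continuous on $\Omega_r$ and holomorphic inside, let $|f|_r$ be the supremum of $\|f\|$. These functions form a Banach algebra in which polynomials are dense. Let $\mathfrak a_r$ be the real Lie algebra of those that are $\su(d)$-valued on $\Omega$. Propagators are entire in $\lambda$. Hence a strict estimate on $\Omega$ for finitely many of them persists on $\Omega_r$ when $r$ is small.

Given functions $h_1,\dots,h_n$ of unit determinant, write $P_i=h_1\cdots h_i$ and $P=P_n$. Let $\mathcal T=\sum_i\Ad P_i$, acting on traceless matrices, where $(\Ad P)X=PXP^{-1}$. Inserting $P$ between successive factors gives
\begin{align}
h_1Ph_2P\cdots Ph_n&=\prod_{i=1}^nP_iPP_i^{-1}\nonumber\\
&=1+\mathcal T(\ln P)+O(|P-1|^2),
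\label{insert}
\end{align}
where the last line holds for $P$ near 1 and bounded $P_i^{\pm1}$. The basic example is the \textit{Weyl cycle}. Here the $P_i$ run through the $d^2$ products of powers of the clock and shift matrices, normalized to unit determinant and ending at 1. For this cycle $P=1$ and $\mathcal T=0$.

\claim{Lemma 1}{There is $\eta(n,d)>0$ with the following property. Let $\Gamma$ be a semigroup of functions of unit determinant that contains 1 and is closed under $|\cdot|_r$. Suppose that $h_1,\dots,h_n\in\Gamma$ satisfy $|P_i^{\pm1}|_r\le2$, $|P-1|_r\le\eta$ and $|\mathcal T|_r\le\eta$. If some $h_i$ is a product of elements of $\Gamma$, then the inverse of each of these elements is in $\Gamma$.}

\textit{Proof.} Replace $h_i$ by $h_iP$ for every $i<n$, and write $e=|P-1|_r$. As long as $|P_i^{\pm1}|_r\le3$, the partial products and $\mathcal T$ change by $O(e)$. By Eq.~(\ref{insert}), the new value of $e$ is $O((|\mathcal T|_r+e)e)$. For small $\eta$ we can repeat this step indefinitely: $e$ at least halves each time, and the total change is $O(\eta)$. The factors converge to $h_is_i$ with $s_i\in\Gamma$, and $\prod_ih_is_i=1$. Finally, $xyz=1$ with $x,z\in\Gamma$ implies $y^{-1}=zx\in\Gamma$. \hfill$\square$

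When $\Gamma$ is such a semigroup, the set
\begin{align}
\mathfrak g=\{X\in\mathfrak a_r: e^{tX}\in\Gamma\text{ for all real }t\}
\label{gdef}
\end{align}
is a closed real Lie algebra, by the Trotter product and commutator formulas. We shall show that it is all of $\mathfrak a_r$.

We use Runge's theorem in the following form. Take a finite union of real intervals, or an arc of the unit circle that is symmetric about the real axis and omits $-1$. A function holomorphic near this set that commutes with complex conjugation is a uniform limit of real polynomials on a neighborhood of the set.

\claim{Lemma 2}{For small $r$, the closed real Lie algebra generated by $iH$ and $iV$ is $\mathfrak a_r$.}

\textit{Proof.} The operator $-(\ad iH)^2$ multiplies $\sigma_j^{x}$ and $\sigma_j^{y}$ by $\omega_j^2$. The intervals $I_j$ are disjoint, so real polynomials in this operator, applied to $iV$, converge to $ig_j\sigma_j^y$ for any chosen $j$. A bracket with $iH$ gives $\pm i\omega_jg_j\sigma_j^x$. Approximating $(\omega_j^2)^{-1/2}$ then gives $ig_j\sigma_j^x$.

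Next, $-(\ad ig_j\sigma_j^y)^2$ multiplies $\sigma_j^x$ by $4g_j^2$. Approximating $(g_j^2)^{-1/2}$ gives the constant $i\sigma_j^x$, and $i\sigma_j^y$ follows in the same way. These constants generate $\su(d)$.

The algebra now contains $g_j\,i\sigma_j^x$ and $\omega_j\,i\sigma_j^x=\pm[iH,i\sigma_j^y]$. Since $\su(d)$ is simple, it contains each parameter times all of $\su(d)$. Further brackets give every polynomial. \hfill$\square$

\section{V. Error Suppression at Fixed Clock Rate}

We now turn a finite set of moderately accurate streams into short streams of arbitrary accuracy. Expand $f=\sum_{\mathbf k}f_{\mathbf k}\mathsf T_{\mathbf k}$ in products of Chebyshev polynomials, and put
\begin{align}
\|f\|_r=\sum_{\mathbf k}\|f_{\mathbf k}\|e^{r|\mathbf k|},\qquad|\mathbf k|=\sum_ik_i .
\end{align}
This norm is submultiplicative, increases with $r$, and bounds the supremum on $\Omega$. Cauchy's estimate gives $\|f_{\mathbf k}\|\le2^pe^{-2r|\mathbf k|}|f|_{2r}$. Convergence in $|\cdot|_{2r}$ therefore implies convergence in $\|\cdot\|_r$.

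In this section polynomials are $\su(d)$-valued, and $C$ denotes constants that depend only on $d$. Let $J_\alpha$ be a basis of $\su(d)$ that is orthonormal for the negative Killing form, so that
\begin{align}
X=-\sum_\alpha[J_\alpha,[J_\alpha,X]].
\label{casimir}
\end{align}

\claim{Proposition}{There is $a=a(d)>0$, and for each $r_*>0$ an integer $m_0$, with the following property. Suppose that streams of length at most $\ell_0$ approximate, within $a^2$ in $\|\cdot\|_{r_*}$, every constant gate and every $e^X$ with $\deg X\le m_0$ and $\|X\|_0\le a$. Then $\Omega$ is served, and $C_0/\ell_0$ depends only on $d$ and $r_*$.}

The targets in the hypothesis form a compact set. It therefore suffices that each of them be a limit of streams in $|\cdot|_{2r_*}$.

The proof has four steps. The constant $a$ is chosen last, and no constant $C$ depends on it. As in other Newton iterations for analytic functions, we suppress terms of high degree by giving up a little of the radius $r$.

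\subsection{Commutators}

Suppose that streams of length at most $\ell$ approximate the constant gates, $e^{\pm Y}$ and $e^{\pm Z}$ within $\tau$ in $\|\cdot\|_r$. Suppose also that $\|Y\|_r,\|Z\|_r\le s$, where $s$ is small and $\tau\le s$. We claim that a stream of length at most $C\ell$ approximates
\begin{align}
e^{[Y,Z]}\quad\text{within}\quad C(s^3+s\tau).
\label{comm}
\end{align}

Let $v$ and $v'$ be the streams for $e^Y$ and $e^{-Y}$. Take streams $h_i$ for the Weyl cycle and replace $h_1$ by $vv'h_1$. Both $P-1$ and $\mathcal T$ are then $O(\tau)$. The left side of Eq.~(\ref{insert}) is thus $1+O(\tau^2)$, and it begins with $v$. The rest of it is a stream $v^*=v^{-1}+O(\tau^2)$ of length at most $C\ell$, as in Ref.~\cite{BGT}. Construct $w$ and $w^*$ from $Z$ in the same way. Since $\ln v=Y+O(\tau)$ and $\ln w=Z+O(\tau)$,
\begin{align}
vwv^*w^*=1+[Y,Z]+O(s^3+s\tau),
\end{align}
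which proves the claim.

\subsection{Raising the degree}

An \textit{$(m,r)$-kit of accuracy $\tau$} is a set of streams that approximates, within $\tau$ in $\|\cdot\|_r$, every constant gate and every $e^X$ with $\deg X\le m$ and $\|X\|_r\le a$. Its length is the greatest length of its streams.

Let $X$ have degree at most $2m$ and norm $\sigma=\|X\|_r\le2a$. In each variable use
\begin{align}
\mathsf T_k=2\mathsf T_m\mathsf T_{k-m}-\mathsf T_{2m-k},\qquad m<k\le2m .
\end{align}
This gives $X=\sum_{\mathbf s\in\{0,1\}^p}\mathsf T_{m\mathbf s}X_{\mathbf s}$, with $\deg X_{\mathbf s}\le m$ and $\sum_{\mathbf s}\|\mathsf T_{m\mathbf s}\|_r\|X_{\mathbf s}\|_r\le3^p\sigma$. By Eq.~(\ref{casimir}), $X$ is a sum of at most $C$ brackets $[\mathsf T_{m\mathbf s}J_\alpha,-[J_\alpha,X_{\mathbf s}]]$. After rescaling, both entries of each bracket have norm at most $C\sqrt\sigma$. For a suitable integer $N\le1+C\sigma/a^2$, the entries for $X/N$ have norm at most $a$.

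Take an $(m,r)$-kit of length $\ell$ and accuracy $\tau$, with $a^2\le\tau\le a$. Equation (\ref{comm}) gives $e^{X/N}$ within $Ca\tau$. The $N$th power has length at most $C\ell/a$ and approximates
\begin{align}
e^X\quad\text{within}\quad C(a+\sigma/a)\tau .
\label{double}
\end{align}
Here powering multiplies the error by at most $CN$, since $\sigma+Na\tau\le C$. Iterating from accuracy $a^2$, we obtain $(2^jm,r)$-kits of accuracy $C^ja^2$, provided that $C^ja\le1$.

This loses a constant factor at each doubling, which we now recover. Put $\delta=1/(4pm)$, and start from an $(m,r+\delta)$-kit of accuracy $a^2$. If $\deg X\le2m$ and $\|X\|_r\le a$, then $\|X\|_{r+\delta}\le2a$. Equation (\ref{double}) supplies a stream $w$ for which $R=\ln(w^{-1}e^X)$ has $\|R\|_{r+\delta}\le Ca^2$. Let $R'$ be the part of $R$ of degree at most $2^{j_0+1}m$. Then
\begin{align}
\|R-R'\|_r\le Ca^2\exp(-2^{j_0-1}/p)\le a^2/10
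\end{align}
for a suitable $j_0=j_0(d)$.

Apply Eq.~(\ref{double}) to $R'$, using the $(2^{j_0}m,r+\delta)$-kit and $\sigma\le Ca^2$. This gives a stream $w'$ within $C^{j_0+1}a^3$ of $e^{R'}$. For small $a$ we have $\|w\|_r\le2$ and $\|e^R-e^{R'}\|_r\le a^2/5$, and so $\|ww'-e^X\|_r\le a^2$. We have obtained a $(2m,r)$-kit of accuracy $a^2$. The length has grown by a factor $Q$ that depends only on $d$ once $a$ is fixed.

Under repeated doubling from $m_0$, the losses of radius sum to at most $1/(2pm_0)$. Choose $m_0\ge1/(pr_*)$. The hypothesis of the Proposition provides an $(m_0,r)$-kit for every $r\le r_*$. Hence, for every $m$ and every $r\le r_*/2$, there is an $(m,r)$-kit of accuracy $a^2$ and length at most $\ell_0Qm^{\log_2Q}$. Taking powers of order $\lceil2\pi/a\rceil$, we can approximate every member of
\begin{align}
\mathcal X=\{e^X:\deg X\le m,\ \|X\|_r\le2\pi\}
\end{align}
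within $\tau_0=Ca$ in $\|\cdot\|_r$. Note that $\mathcal X$ contains all constant gates.

\subsection{Raising the accuracy}

Fix a number of rounds $n$, and put
\begin{align}
\delta=2^{-n}r,\quad r_j=r-(2^j-1)\delta,\quad\tau_j=\tau_0^{(5/4)^j}.
\end{align}
Take $m\ge2^n\ln(1/\tau_0)/r$. We show by induction on $j\le n$ that every member of $\mathcal X$ is approximated within $\tau_j$ in $\|\cdot\|_{r_j}$, and that each round multiplies the length by at most $C$.

Let $w$ be the round-$j$ stream for $e^X$, and write $\tau=\tau_j$. The residual $R=\ln(w^{-1}e^X)$ has $\|R\|_{r_j}\le C\tau$. Let $R'$ contain its terms with
\begin{align}
|\mathbf k|\le\frac{\ln(1/\tau)}{3\cdot2^j\delta}.
\end{align}
The right side is at most $m$. Since $r_j-r_{j+1}=2^j\delta>r-r_j$, we have
\begin{align}
\|R-R'\|_{r_{j+1}}\le C\tau^{4/3},\qquad\|R'\|_r\le C\tau^{2/3}.
\end{align}

By Eq.~(\ref{casimir}), $R'=\sum_\alpha[Y_\alpha,Z_\alpha]$, with $Y_\alpha=\sqrt\tau J_\alpha$ and $Z_\alpha=-[J_\alpha,R']/\sqrt\tau$. At the original radius $r$, these have norm at most $C\tau^{1/6}\le2\pi$. Thus $e^{\pm Y_\alpha}$ and $e^{\pm Z_\alpha}$ belong to $\mathcal X$ and have round-$j$ streams. At radius $r_j$, their norms are at most $C\sqrt\tau$. Equation (\ref{comm}) then gives a stream $w'$ within $C\tau^{3/2}$ of $e^{R'}$. For small $a$,
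\begin{align}
\|ww'-e^X\|_{r_{j+1}}\le C\tau^{4/3}\le\tau^{5/4},
\end{align}
which closes the induction.

\subsection{General targets}

For a target of degree $k$, put $r=\min\{r_*/2,1/[p(k+1)]\}$ and $N=\lceil e(2k+2)^p\rceil$. There are at most $(k+1)^p$ Chebyshev coefficients, each of norm at most $2^p\cdot2\pi$. Hence $\|X/N\|_r\le2\pi$. Choose the least $n$ with $\tau_n\le\epsilon/N$, and take $m$ to be the least integer that satisfies both $m\ge k$ and the preceding bound. Repeat the round-$n$ stream for $e^{X/N}$ a total of $N$ times. On the real box the factors are unitary, so the error is at most $\epsilon$.

Since $(5/4)^n=O(\ln(N/\epsilon))$, each of $N$, $m$ and $C^n$ is bounded by a polynomial in $k+\ln(1/\epsilon)$. The degrees of these polynomials depend only on $d$. This proves Eq.~(\ref{served}) and the Proposition. \hfill$\square$

\section{VI. Reaching the Threshold}

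\subsection{Proof of Theorem 1}

We use finitely many streams for constant gates, and we choose $r$ so that their errors on $\Omega_r$ are below $2\eta_d$. Let $\Gamma$ be the closure of all streams in $|\cdot|_r$. By the Proposition, with $r_*=r/2$, it suffices to show that $\mathfrak g=\mathfrak a_r$ in Eq.~(\ref{gdef}).

For small $\eta_d$, the streams for the Weyl cycle satisfy Lemma 1. Both $F$ and $FK$ occur in them, since otherwise all the $P_i$ would commute. Hence $\Gamma$ is a group containing $F$ and $K$.

Next we find a one-parameter subgroup. For an integer $N$ and $t=(2N)^{-1/2}$, Eq.~(\ref{casimir}) gives
\begin{align}
y=N\sum_\alpha\big(2-\Ad e^{tJ_\alpha}-\Ad e^{-tJ_\alpha}\big)=\tfrac12+O(1/N).
\end{align}
Fix a large $N=N(d)$, and replace the exponentials by streams. For small $\eta_d$, the resulting operator obeys $|1-2y|_r\le1/4$. Consider
\begin{align}
y_k=y\sum_{i<k}(1-2y)^i=\tfrac12\big[1-(1-2y)^k\big].
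\end{align}
This is a signed sum of operators $\Ad\gamma$ with $\gamma\in\Gamma$. Their number and their norms grow at most exponentially in $k$. If $e^X\in\Gamma$, the corresponding product of conjugates of $e^{\pm X}$ is therefore an element $e^{X'}\in\Gamma$ with
\begin{align}
|2X'-X|_r\le\big(4^{-k}+Q_1^k|X|_r\big)|X|_r .
\label{half}
\end{align}
Here $Q_1$ depends only on $d$, and $Q_1^k|X|_r$ is assumed small.

Let $e^{X_0}$ be a stream for $e^{sJ_1}$. Obtain $X_{n+1}$ from $X_n$ by this rule, with $k=k_0+\lfloor n/M\rfloor$ and $Q_1^{1/M}\le3/2$. While $|X_n|_r\le2^{1-n}|X_0|_r$, the relative errors in Eq.~(\ref{half}) sum to at most
\begin{align}
2M4^{-k_0}+8Q_1^{k_0}|X_0|_r .
\end{align}
Choose $k_0$ large, then $s$ small, and then $\eta_d\ll s$, all in terms of $d$. The sum is then small enough to maintain the bound on $X_n$. Moreover, $2^nX_n$ converges to some $X_\infty$ so close to $sJ_1$ that its $J_1$ component $f$ has no zeros on $\Omega_r$. Since $e^{tX_\infty}=\lim_n(e^{X_n})^{\lfloor2^nt\rfloor}$, we have $X_\infty\in\mathfrak g$.

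The algebra $\mathfrak g$ is invariant under $\Ad F$ and $\Ad K$. By Eq.~(\ref{hardware}), the eigenphases of these operators on $\Omega$ lie in $(-\pi,\pi)$. Runge's theorem for the logarithm shows that, for small $r$, $\mathfrak g$ is also invariant under $\ad iH$ and $\ad iV$. Lemma 2 then gives $[\mathfrak a_r,\mathfrak g]\subset\mathfrak g$.

The adjoint representation of $\su(d)$ is absolutely irreducible, so the operators $\ad J_\alpha$ generate all real linear maps on it. Applying these to $X_\infty$ gives $fJ_\alpha\in\mathfrak g$ for every $\alpha$. A bracket with $Y/f$ gives $[J_\alpha,Y]\in\mathfrak g$ for every $Y\in\mathfrak a_r$. By Eq.~(\ref{casimir}), $\mathfrak g=\mathfrak a_r$. \hfill$\square$

\subsection{Proof of Theorem 2}

Fix one value of $\lambda$. The closure of the streams is a compact semigroup in $SU(d)$, and hence a group. As above, its Lie algebra is invariant under $\ad iH$ and $\ad iV$. The proof of Lemma 2 shows that $iH$ and $iV$ generate $\su(d)$, so this Lie algebra is an ideal. The group is therefore either $SU(d)$ or finite.

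We exclude a finite group by the classical argument behind Jordan's theorem~\cite{CR}. Put $K_0=FKF^{-1}$ and $K_{n+1}=K_nKK_n^{-1}$. Each $K_n$ satisfies $\|K_n-1\|=\|K-1\|<1/2$, and
\begin{align}
\|K_{n+1}-K\|\le2\|K-1\|\,\|K_n-K\|.
\end{align}
In a finite group, $K_n=K$ for some $n$.

Suppose that $K_{n+1}$ commutes with $K$, and let $\Pi$ be a spectral projector of $K$. The projectors $\Pi$ and $K_n\Pi K_n^{-1}$ commute and differ by less than 1 in norm, so they are equal. Hence $K_n$ commutes with $K$. Descending to $n=0$ and taking logarithms gives $[FVF^{-1},V]=0$. But the $(0,0)$ element of this commutator is $(i/2)g_1^2\sin(\omega_1T_c)\ne0$.

Streams are therefore dense in $SU(d)$ at this $\lambda$. Choose finitely many that form an $(\eta_d/2)$-net. By continuity, they satisfy the hypothesis of Theorem 1 on a box around $\lambda$. Compactness gives a finite cover. \hfill$\square$

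\subsection{Proof of Theorem 3}

We first consider the analog Hamiltonian $H+u(t)V$, with piecewise continuous $0\le u\le u_0$. Population transfer by a chirped pulse under band separation is proved in Ref.~\cite{Liang}, by the kind of averaging used below. We also need the dependence of the whole propagator on the carrier phase. A unitary is called \textit{monomial} if it permutes the levels up to phases.

\claim{Lemma 3}{For each $j$ and $\eta>0$ there are controls $u_\varphi$, $\varphi\in\mathbb R$, whose propagators lie within $\eta$ of $M_j(\lambda)e^{i\varphi\sigma_j^z}$ throughout $\Omega$. Here $M_j$ is monomial, is independent of $\varphi$, and exchanges only levels $j-1$ and $j$.}

\textit{Proof.} For $s=\kappa^2t/\Lambda\in[0,1]$, take
\begin{align}
u_\varphi=2\kappa\sin(\pi s)\,[1+\cos(\Phi(t)-\varphi)],\quad\dot\Phi=\nu(s).
\end{align}
The frequency $\nu>0$ sweeps linearly across an interval that contains $I_j$ in its interior and avoids the other bands. We take $\kappa\le u_0/4$, and we let $\kappa\to0$ at fixed $\Lambda\ge1$.

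In the interaction picture the Hamiltonian is $\kappa(A+A')$. The part $A$ contains the term with frequency $\omega_j-\nu$ and its adjoint. All instantaneous frequencies in $A'$ stay away from zero. Form $G$ by dividing each term of $A'$ by $i$ times its frequency. Then $G$ is Hermitian, vanishes at both ends of the pulse, and obeys $\dot G=A'+O(\kappa^2)$. The change of frame $e^{-i\kappa G}$ leaves
\begin{align}
\kappa A+i\kappa^2[G,A+A'/2]+O(\kappa^3).
\end{align}
The remainder changes the propagator by $O(\Lambda\kappa)$.

Each second-order term has the form
\begin{align}
\kappa^2c(s)\,e^{i[(E_k-E_l)t+n(\Phi-\varphi)]}\ket k\bra l ,
\end{align}
with $c$ smooth and $|n|\le2$. The terms with $k=l$ and $n=0$ form a diagonal Stark shift $\kappa^2H_S(s)$, which is independent of $\varphi$. Every other term has a frequency that is either a nonzero constant or linear in $s$ with nonzero slope. Its modulus exceeds $\sqrt\kappa$ except during a fraction $O(\sqrt\kappa)$ of the pulse.

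Insert these other terms in Duhamel's formula. The exceptional times contribute $O(\Lambda\sqrt\kappa)$. At the remaining times, which form at most two intervals for each term, integrate by parts. The propagators vary at a rate $O(\kappa)$, so this contribution is also $O(\Lambda\sqrt\kappa)$.

We are left with $\kappa A+\kappa^2H_S$. It gives the spectator levels only phases, and $\varphi$ enters only through conjugation by $e^{i\varphi\ket j\bra j}$. At $\varphi=0$, in the frame of the drive, the active block is, up to a scalar,
\begin{align}
h(s)=\tfrac12\big[\nu(s)-\omega_j+O(\kappa^2)\big]\sigma_j^z+\tfrac12\kappa g_j\sin(\pi s)\sigma_j^y .
\end{align}
Its first two derivatives are bounded. Its gap obeys $\gamma(s)\ge c(|s-s_*|+\kappa)$, where $\nu(s_*)=\omega_j$ and $c>0$ is uniform on $\Omega$.

The adiabatic theorem of Ref.~\cite{JRS} bounds the nonadiabatic amplitude, for a sweep of duration $T$, by a constant times
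\begin{align}
\frac1T\bigg[\sum_{s=0,1}\frac{\|h'\|}{\gamma^2}+\int_0^1\Big(\frac{\|h''\|}{\gamma^2}+\frac{\|h'\|^2}{\gamma^3}\Big)ds\bigg].
\end{align}
For $T=\Lambda/\kappa^2$ this is $O(1/\Lambda)$. The detuning changes sign, so the two levels are exchanged. Conjugating the resulting $M_j$ by $e^{i\varphi\ket j\bra j}$ gives $M_je^{i\varphi\sigma_j^z}$. Choose $\Lambda$ large and then $\kappa$ small. \hfill$\square$

The product $S=M_1\cdots M_{d-1}$ is a cyclic shift with unknown phases, so $S^d$ is a scalar. Moving the factor $e^{i\varphi_j\sigma_j^z}$ to the right through the later $M$'s changes its generator to $\ket{j-1}\bra{j-1}-\ket{d-1}\bra{d-1}$. These generators span the traceless diagonal matrices. We can thus approximate $SD$ for any constant diagonal $D\in SU(d)$, with the same $S$.

Let $D$ be the normalized clock matrix, and repeat the $d$ steps $(S,\dots,S,SD)$ a total of $d$ times. Since $SD\propto DS$, the partial products run, up to scalars, through every $S^kD^l$ with $0\le k,l<d$. The sum over $l$ of $\Ad D^l$ removes off-diagonal matrices, and the sum over $k$ of $\Ad S^k$ removes traceless diagonal ones. Hence $\mathcal T=0$ for the ideal steps. Their total product is a scalar, and it is close to a $d$th root of unity because the actual propagators have unit determinant. Repeating the whole sequence $d$ times gives a cycle with $n=d^3$ for which $P-1$ and $\mathcal T$ are as small as we wish on $\Omega$.

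Prefix $h_1$ by $e^{-itH}e^{-it(H+u_0V)}$ with small $t>0$, and choose $r$ small. Now let $\Gamma$ be the closure of the analog propagators. Lemma 1 shows that $iH$ and $i(H+u_0V)$ lie in $\mathfrak g$, and Lemma 2 gives $\mathfrak g=\mathfrak a_r$. Thus finitely many analog controls satisfy the hypothesis of the Proposition with accuracy $a^2/2$ and $r_*=r/2$.

It remains to digitize these controls. Let $\Theta(t)=\int_0^tu$. Emit a pulse in each clock period during which $\lfloor\Theta/\theta\rfloor$ increases. One pulse per period suffices because $u_0T_c\le\theta$. The accumulated pulse area $\tilde\Theta$ stays within $\theta$ of $\Theta$.

In the frame $e^{-i\Theta V}$ the Hamiltonian is $e^{i\Theta V}He^{-i\Theta V}$, and the same holds for the pulse train with $\tilde\Theta$. This expression is Lipschitz in $\Theta$ on bounded sets, in the norm $|\cdot|_r$. By Gronwall's inequality the two propagators differ by $O(\theta)$. Rounding the duration up to a whole clock period adds $O(T_c)=O(\theta/u_0)$. For $\theta\le\theta_0$, the Proposition therefore applies with $\ell_0=O(1/T_c)$. \hfill$\square$

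\section{VII. Memory and Wiring}

Sharing does not make memory free. The next bound applies to any library, however its streams are assigned to qubits. Its proof adapts the energy formulas of inverse-scattering pulse design~\cite{Magland} to a multilevel system.

\claim{Theorem 4}{Fix the anharmonicities and couplings, with $\theta g_1\le1$, and let $\omega_1$ range over an interval of width $\Delta\le2\pi/T_c$. Suppose that at each frequency some stream in a library has $|\bra0U\ket0|\le\epsilon$. Then the library contains at least}
\begin{align}
\frac{7\Delta T_c}{2\pi\theta^2g_1^2}\,\ln\frac1\epsilon
\label{lower}
\end{align}
\textit{pulses in total.}\medskip

\textit{Proof.} Shift all the $\omega_j$ by $\xi$, and put $z=e^{-i\xi T_c}$. Up to an overall phase, the $j$th diagonal element of $F$ is a fixed phase times $z^j$. Up to a phase, $\bra0U\ket0$ is then a polynomial $f(z)$ with $|f|\le1$ on the unit circle. At $z=0$ each $F$ projects onto $\ket0$, so a stream with $N$ pulses has $|f(0)|=|\bra0K\ket0|^N$. Moreover,
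\begin{align}
|\bra0K\ket0|\ge\bra0\cos\theta V\ket0\ge1-\frac{\theta^2g_1^2}8\ge e^{-\theta^2g_1^2/7}.
\end{align}
If $|f|\le\epsilon$ on a set of frequencies of measure $\mu$, Jensen's formula gives
\begin{align}
-\frac{N\theta^2g_1^2}7\le\ln|f(0)|\le\frac{\mu T_c}{2\pi}\ln\epsilon .
\end{align}
Sum over the library, whose sets cover the interval. \hfill$\square$

At fixed $u_0=\theta/T_c$, Eq.~(\ref{lower}) is proportional to $\theta^{-1}\ln(1/\epsilon)$. Theorem 3 gives the upper bound $C_1u_0\theta^{-1}\ln^b(1/\epsilon)$. This determines the memory for a bit flip across a band up to the power of the logarithm.

Broadcast gates should have equal lengths, because an undriven qubit precesses at its own frequency. This is easily arranged. Repeating a stream for $e^{X/d}$ a total of $d$ times makes the length a multiple of $d$. For a constant cyclic shift $S$, the product $(SF^t)^d$ is a scalar for every integer $t\ge0$. With a stream in place of $S$, its error does not grow with $t$. Such padding brings any finite set of gates, including the identity, to a common length, up to global phases.

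A pattern generator for $n_g$ gates and $n_b$ boxes then stores $O(n_gn_b\ln^b(1/\epsilon))$ bits and drives $n_gn_b$ distinct signals. Neither figure depends on the number of qubits. Each qubit needs $\lceil\log_2n_b\rceil$ address bits, found once by a measurement of fixed precision. In the regime of Theorem 3 it needs none. Fan-out and the selection of gates remain local costs.

Selection can itself be done by frequency, in place of the demultiplexers of Ref.~\cite{source}.

\claim{Corollary}{Let $\Omega$ be served, and let $I_1$ have width $\Delta$. Take $q$ subintervals of $I_1$ separated by gaps of at least $\Delta/2q$, and any gates $G_1,\dots,G_q\in SU(2)$. One stream of length $O(q\ln^{b+1}(q/\epsilon))$ applies $G_i\oplus1$, within $\epsilon$, to every qubit in $\Omega$ whose frequency $\omega_1$ is in the $i$th subinterval. For some choices of the gates, at least $3q\log_2(1/\epsilon)-O(q)$ bits are necessary.}

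\textit{Proof.} By the Euler decomposition, it suffices to treat $G_i=e^{i\varphi_i\sigma^z}$. Put $t=\pi(\omega_1-\min I_1)/\Delta$ and $\mu=\ln(q/\epsilon)$. Take a unimodular step function on the circle that equals $e^{i\varphi_i}$ within $\pi/4q$ of the $i$th window. Convolve it with a Gaussian of width $1/(Cq\sqrt\mu)$, and truncate its Fourier series at degree $n=\lceil C^2q\mu\rceil$. For large $C$, both Gaussian tails are much smaller than $\epsilon^2$. After rescaling we have a trigonometric polynomial $f$ with $|f|\le1$ that is within $c\epsilon^2$ of $e^{i\varphi_i}$ on each window, for any prescribed constant $c>0$.

The Fej\'er--Riesz theorem gives $\tilde f$ of degree at most $n$ with $|f|^2+|\tilde f|^2=1$. The $SU(2)$ matrix with first column $(f,\tilde f)$ is within $O(\sqrt c\,\epsilon)$ of $G_i$ on each window. Every $SU(2)$-valued trigonometric polynomial of degree $n$ is a constant times a product of $2n$ factors $We^{it\sigma^z/2}W^\dagger$, with constant $W$~\cite{Haah}. Each factor is a target of degree one. Implement each within a small multiple of $\epsilon/n$, using Eq.~(\ref{served}).

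For the lower bound, pick one qubit in each window. There are fewer than $2^{L+1}$ streams of length at most $L$. Covering $SU(2)^q$ within $\epsilon$ requires at least $(c'/\epsilon)^{3q}$ elements, for a constant $c'>0$. \hfill$\square$

\section{VIII. Conclusion and Future Directions}

We have shown that disorder does not force an SFQ controller to store a separate pattern for each qubit. On fixed hardware, a fixed number of broadcast streams per gate reaches any coherent error, with length polylogarithmic in its inverse. The qubit-specific data, $10^3$ bits in the original proposal and tens of bits in later compressed schedules, reduce to an address whose size is independent of fidelity. With a fast enough clock even the address is unnecessary. Several questions stand between these results and a practical controller:

\begin{itemize}
\item The constants produced by the proofs are large, and we have not evaluated them. We do not claim shorter gates than individually tuned streams at present fidelities. Theorem 2 applies to the clock rates and tip angles of existing proposals but does not bound the number of boxes. We have not shown that present clocks are fast enough for Theorem 3.

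\item The exponent $b$ is not optimized, whereas the lower bound has exponent one. The true exponent for a shared stream is open.

\item The model has finitely many levels, nearest-neighbor matrix elements, and parameters that are static during a gate. Decoherence and timing jitter will limit the useful length of a stream. Idle qubits must also be driven, which raises the duty cycle at the interface chip.

\item We have not treated entangling gates or readout. The Proposition of Section V uses no special property of the transmon, so it applies to a coupled pair once its hypothesis is established there.
\end{itemize}

Theorem 1 gives a concrete aim for numerical optimization: a finite set of streams of fixed accuracy across the disorder range of a fabrication process. Once such a set is found, raising the fidelity in this model requires no further knowledge of the individual qubits.

\end{document}
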